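\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts}

\def\R{\mathbb{R}}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{pro}[theo]{\bf Proposition}
\newtheorem{rem}[theo]{\bf Remark}
\numberwithin{equation}{section}

\title[Fractional Poincar\'e inequalities by mollification]
{Fractional Poincar\'e inequalities for general measures by mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the fractional Poincar\'e inequality
of Mouhot, Russ and Sire, in which a nonlocal energy of order $\alpha$
controls the $L^2$ norm with weight $1+|\nabla V|^\alpha$ for a measure
$e^{-V}dx$ on $\R^n$. We apply a first order inequality to the
mollification of the function at scale $r$, and integrate over $r$. No
operator theory and no covering argument is needed. The proof applies to
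every square integrable function with mean zero, uses only jumps of length
less than one, and gives an explicit constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a simple proof of the theorem of Mouhot, Russ and Sire
\cite[Theorem 1.2]{MRS}, which bounds a weighted $L^2$ norm by a
Gagliardo-type seminorm, for a large class of measures on $\R^n$.

Let $M=e^{-V}$ be integrable, with $V\in C^2(\R^n)$. Multiplying $M$ by a
constant, we may assume that $\int_{\R^n}M(x)\,dx=1$. All functions are
real-valued. We write $\|\cdot\|$ for the norm of $L^2(\R^n,M)$, and set
\[
\overline{g}=\int_{\R^n}g(x)\,M(x)\,dx,\qquad
w=\big(1+|\nabla V|^2\big)^{1/2}.
\]
The space $L^2_0(\R^n,M)$ consists of those $f\in L^2(\R^n,M)$ for which
$\overline f=0$.

The hypothesis of \cite{MRS} is that, for some $\varepsilon>0$,
\begin{equation}\label{hypMRS}
\frac{1-\varepsilon}{2}\,|\nabla V(x)|^2-\Delta V(x)\longrightarrow+\infty
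\qquad\text{as }|x|\to\infty.
\end{equation}
We shall only use that, for some $a\in(0,1)$ and $c,R>0$,
\begin{equation}\label{hyp}
a\,|\nabla V(x)|^2-\Delta V(x)\ge c\qquad\text{whenever }|x|\ge R.
\end{equation}
Clearly \eqref{hypMRS} implies \eqref{hyp} with $a=1/2$. As in
\cite{MRS}, the starting point is a classical first order inequality.

\begin{pro}\label{local}
Under assumption \eqref{hyp}, there is $\lambda'>0$ such that, for all
$g\in C^1(\R^n)\cap L^2(\R^n,M)$,
\begin{equation}\label{wp}
\|\nabla g\|^2\ge\lambda'\,\|w\,(g-\overline g)\|^2.
\end{equation}
\end{pro}

Appendix A proves it in full, from one integration by parts and the
Poincar\'e inequality on a Euclidean ball. The latter is the only result
that we use without proof.

Fix $\varphi\in C_c^\infty(\R^n)$, supported in the open unit ball, with
$\int\varphi(x)\,dx=1$, and put
\[
K=\|\varphi\|_{L^2(dx)}+(\lambda')^{-1/2}\,\|\nabla\varphi\|_{L^2(dx)}.
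\]
The result is the following.

\begin{theo}\label{main}
Assume \eqref{hyp}, and let $\alpha\in(0,2)$ and $\delta\ge0$. Then every
$f\in L^2_0(\R^n,M)$ satisfies
\begin{multline}\label{frac}
\iint_{|x-y|<1}\frac{|f(x)-f(y)|^2}{|x-y|^{n+\alpha}}\,
M(x)\,e^{-\delta|x-y|}\,dx\,dy\\
\ge\lambda_\alpha\int_{\R^n}|f(x)|^2\,\big(1+|\nabla V(x)|^\alpha\big)\,
M(x)\,dx,
\end{multline}
where
\[
\lambda_\alpha=\frac{(n+\alpha)\,e^{-\delta}}{2\,(2-\alpha)\,K^2}.
\]
\end{theo}

\begin{rem}
Theorem 1.2 of \cite{MRS} assumes \eqref{hypMRS} and asserts
\eqref{frac} with the double integral taken over all of
$\R^n\times\R^n$. It does so for $f$ in a dense subspace of
$L^2_0(\R^n,M)$, and for some $\delta,\lambda_\alpha>0$ that can be
computed from $\lambda'$. It is therefore contained in Theorem
\ref{main}. The factor $(2-\alpha)^{-1}$ in $\lambda_\alpha$ is the one
expected from \cite{BBM} as $\alpha\to2$.
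\end{rem}

The original proof studies the operator $L=-\Delta+\nabla V\cdot\nabla$.
It combines Gaffney estimates for the resolvent of $L$, quadratic
estimates for $L^{\alpha/4}$, a decomposition into cubes and dyadic
annuli at every scale, and the operator monotonicity of fractional
powers. Russ and Sire \cite{RS} carried this method over to Lie groups
and manifolds.

Other methods have since produced nonlocal Poincar\'e inequalities with
different weights. Assuming \eqref{hyp}, Gressman \cite{Gre} obtained a
finite range inequality in $L^p$, whose weight is comparable to
\begin{equation}\label{wG}
1+e^{V(x)}\int_{|y-x|<1}e^{-V(y)}\,dy.
\end{equation}
Chen and Wang \cite{CW17} used Lyapunov functions and a decay assumption
on $M$ to obtain the weight
\begin{equation}\label{wCW}
e^{V(x)-\delta|x|}\,(1+|x|)^{-n-\alpha},
\end{equation}
and they treated finite range kernels in \cite{CW14}. A very short
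argument of Wang \cite{Wan}, based on Jensen's inequality, gives for a
kernel $\rho(|x-y|)$ any weight $\omega\ge0$ such that
\begin{equation}\label{wW}
\omega(x)+\omega(y)\le\big(e^{V(x)}+e^{V(y)}\big)\,\rho(|x-y|)
\qquad(x\ne y).
\end{equation}
For a potential such as $|x|^2$, these weights are far larger than
$1+|\nabla V|^\alpha$. However, Appendix B shows that under
\eqref{hypMRS} they need not dominate it, so these inequalities do not
contain the theorem of \cite{MRS}. We know of no earlier proof of the full
statement by a method other than that of \cite{MRS}.

Our argument runs as follows. Let $f_r$ be the mollification of $f$ at
scale $r$. Both $f-f_r$ and $r\nabla f_r$ are bounded, at each point $x$,
by the quadratic mean of $f(x)-f(y)$ over $|y-x|<r$. Inequality
\eqref{wp} for $f_r$ then bounds $\|\min(1,rw)f\|$. Integrating over $r$
produces the weight $w^\alpha$ on one side and the kernel
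$|x-y|^{-n-\alpha}$ on the other.

The tools are not new. Splitting $f$ at each scale and integrating over
scales is Peetre's $K$-method of real interpolation. Mollification is the
usual way to apply it to Sobolev spaces, and $\min(1,rw)$ is the usual way
to apply it to weighted $L^p$ spaces (see \cite[Chapters 3, 5 and 6]{BL}).
Brasco and Salort \cite{BS} use this method to compare fractional and
local Poincar\'e constants of open sets, for the Lebesgue measure. Local
averages also appear in \cite{Wan}, in the proof of a super Poincar\'e
inequality on balls. The idea of deriving \eqref{frac} from \eqref{wp} is
that of \cite{MRS}. Our observation is that the mollifier bounds are
\emph{pointwise} in $x$, and that the energy in \eqref{frac} carries the
density $M$ in the variable $x$ \emph{only}. Hence $M(x)$ never has to be
compared with $M(y)$, and ordinary convolution can replace the resolvent
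of $L$.

\section{Pointwise estimates for the mollifications of $f$}

Let $f\in L^2(\R^n,M)$. Since $M$ is continuous and positive, $f$ is
locally square integrable for the Lebesgue measure. For $r>0$, define
\begin{align*}
f_r(x)&=\frac1{r^n}\int_{\R^n}f(y)\,\varphi\Big(\frac{x-y}r\Big)\,dy,\\
D_rf(x)&=\bigg(\frac1{r^n}\int_{|y-x|<r}|f(x)-f(y)|^2\,dy\bigg)^{1/2}.
\end{align*}
The function $f_r$ is smooth.

\begin{lem}\label{moll}
For all $x\in\R^n$ and $r>0$,
\[
|f(x)-f_r(x)|\le\|\varphi\|_{L^2(dx)}\,D_rf(x),\qquad
r\,|\nabla f_r(x)|\le\|\nabla\varphi\|_{L^2(dx)}\,D_rf(x).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{moll}]
Because $\int\varphi=1$ and $\int\nabla\varphi=0$,
\begin{align*}
f_r(x)-f(x)&=\frac1{r^n}\int_{|y-x|<r}\big(f(y)-f(x)\big)\,
\varphi\Big(\frac{x-y}r\Big)\,dy,\\
r\,\nabla f_r(x)&=\frac1{r^n}\int_{|y-x|<r}\big(f(y)-f(x)\big)\,
(\nabla\varphi)\Big(\frac{x-y}r\Big)\,dy.
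\end{align*}
Apply the Cauchy--Schwarz inequality for the measure $r^{-n}dy$.
\end{proof}

\section{Control of the moment of $f$ by $D_rf$ and proof of Theorem
\ref{main}}

\begin{lem}\label{scale}
For all $f\in L^2_0(\R^n,M)$ and $r>0$,
\begin{equation}\label{onescale}
\|\min(1,rw)\,f\|\le K\,\|D_rf\|.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{scale}]
We may assume that $\|D_rf\|<\infty$. By Lemma \ref{moll}, the function
$h=f-f_r$ then lies in $L^2(\R^n,M)$, and hence so does $f_r$. Since
$\overline f=0$,
\[
f=\big(h-\overline h\,\big)+\big(f_r-\overline{f_r}\,\big).
\]
Bound $\min(1,rw)$ by $1$ on the first term and by $rw$ on the second.
Using $\|h-\overline h\|\le\|h\|$, then \eqref{wp} for $g=f_r$, and then
Lemma \ref{moll}, we get
\begin{align*}
\|\min(1,rw)\,f\|
&\le\|h\|+r\,\big\|w\,\big(f_r-\overline{f_r}\,\big)\big\|\\
&\le\|h\|+(\lambda')^{-1/2}\,r\,\|\nabla f_r\|
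\le K\,\|D_rf\|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Square \eqref{onescale}, multiply by $r^{-1-\alpha}$ and integrate over
$r\in(0,1)$, using Tonelli's theorem on both sides. On the left, since
$w\ge1$,
\[
\int_0^1\min(1,rw)^2\,\frac{dr}{r^{1+\alpha}}
\ge w^2\int_0^{1/w}r^{1-\alpha}\,dr=\frac{w^\alpha}{2-\alpha}.
\]
On the right, for $0<|x-y|<1$,
\[
\int_{|x-y|}^1\frac{dr}{r^{1+n+\alpha}}
\le\frac1{(n+\alpha)\,|x-y|^{n+\alpha}}.
\]
Therefore
\[
\frac1{2-\alpha}\int_{\R^n}|f|^2\,w^\alpha\,M\,dx
\le\frac{K^2}{n+\alpha}\iint_{|x-y|<1}
\frac{|f(x)-f(y)|^2}{|x-y|^{n+\alpha}}\,M(x)\,dx\,dy.
\]
This gives \eqref{frac}, because $1+|\nabla V|^\alpha\le2w^\alpha$ and
$e^{-\delta|x-y|}\ge e^{-\delta}$ for $|x-y|<1$.
\end{proof}

The rest of this section is a complement to the proof. Remark 1.4 of
\cite{MRS} raises the question of other kernels and of exponents
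$p\ne2$; see \cite{Gre,CW17,Wan} for results in these directions. Our
argument extends to both, provided that the corresponding first order
inequality is assumed. Write $\|\cdot\|_p$ for the norm of $L^p(\R^n,M)$.

\begin{pro}\label{general}
Let $M$ be any continuous positive probability density, let
$1\le p<\infty$, and let $v\ge0$ be measurable. Assume that
\[
\|v\,(g-\overline g)\|_p\le A\,\|\nabla g\|_p
\qquad\text{for all }g\in C^1(\R^n)\cap L^p(\R^n,M).
\]
Let $k:(0,\infty)\to[0,\infty)$ be nonincreasing and tend to $0$ at
infinity, and set $\Psi(t)=\int_{\R^n}\min(1,t|z|)^p\,k(|z|)\,dz$. Then,
for all $f\in L^p(\R^n,M)$ with $\overline f=0$,
\[
\int_{\R^n}|f|^p\,\Psi(v)\,M\,dx
\le C\iint_{\R^n\times\R^n}|f(x)-f(y)|^p\,k(|x-y|)\,M(x)\,dx\,dy,
\]
where $C$ depends only on $n$, $p$ and $A$.
\end{pro}

\begin{proof}[Proof of Proposition \ref{general}]
Repeat Lemmas \ref{moll} and \ref{scale}, using H\"older's inequality and
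the bound $\|h-\overline h\|_p\le2\|h\|_p$. With
$K_p=2\|\varphi\|_{L^{p'}(dx)}+A\|\nabla\varphi\|_{L^{p'}(dx)}$, this
gives, for every $r>0$,
\[
r^n\,\|\min(1,rv)\,f\|_p^p
\le K_p^p\iint_{|x-y|<r}|f(x)-f(y)|^p\,M(x)\,dx\,dy.
\]
If $k=\mathbf 1_{(0,r)}$, then $\Psi(t)\le|B(0,1)|\,r^n\min(1,rt)^p$. The
claim thus holds for these kernels, with $C=|B(0,1)|\,K_p^p$. Both sides
are linear in $k$, so the general case follows from
$k=\int_0^\infty\mathbf 1_{\{k>u\}}\,du$, each set $\{k>u\}$ being empty
or a bounded interval with left endpoint $0$.
\end{proof}

In particular, with $p=2$ and $v=1$, the usual Poincar\'e inequality for
$M$ implies a nonlocal one for each such kernel $k\not\equiv0$.

\section{Appendix A: The weighted Poincar\'e inequality}

The argument below is classical; compare \cite{BBCG} and
\cite[Appendix A]{MRS}. Let $B=B(0,R)$, and let $g_B$ be the mean of $g$
over $B$ for the Lebesgue measure. We use the Poincar\'e inequality on a
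ball \cite[Section 5.8.1]{Eva}: for $g\in C^1(\R^n)$,
\begin{equation}\label{ball}
\int_B|g-g_B|^2\,dx\le C_n\,R^2\int_B|\nabla g|^2\,dx.
\end{equation}

\begin{proof}[Proof of Proposition \ref{local}]
The letter $C$ denotes constants that do not depend on $g$. Set
$\eta=(1-a)/2$ and $U=(1-\eta)|\nabla V|^2-\Delta V$. For
$g\in C^1_c(\R^n)$, expand the square below and integrate the cross term
by parts, using
$\operatorname{div}(M\nabla V)=(\Delta V-|\nabla V|^2)M$:
\[
0\le\|\nabla g-\eta\,g\,\nabla V\|^2
=\|\nabla g\|^2-\eta\int_{\R^n}g^2\,U\,M\,dx.
\]
Outside $B$, assumption \eqref{hyp} gives
$U\ge c+\eta|\nabla V|^2\ge\min(c,\eta)\,w^2$. On $B$, both $U$ and $w$
are bounded. Hence
\begin{equation}\label{hardy}
\|wg\|^2\le C\,\|\nabla g\|^2+C\int_Bg^2\,M\,dx.
\end{equation}
This extends to every $g\in C^1(\R^n)\cap L^2(\R^n,M)$. Indeed, take
$\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and
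apply \eqref{hardy} to $\chi(\cdot/j)\,g$. The gradient of this function
has norm at most $\|\nabla g\|+C\|g\|/j$, and we let $j\to\infty$ by
Fatou's lemma.

Taking $g=1$ in \eqref{hardy} shows that $\|w\|<\infty$. Next, apply
\eqref{hardy} to $g-g_B$ and use \eqref{ball}. Since $M$ is bounded above
and away from zero on $B$, we obtain $\|w(g-g_B)\|\le C\|\nabla g\|$.
Finally, $|\overline g-g_B|\le\|g-g_B\|\le\|w(g-g_B)\|$, so that
\[
\|w\,(g-\overline g)\|\le\big(1+\|w\|\big)\,\|w\,(g-g_B)\|
\le C\,\|\nabla g\|.\qedhere
\]
\end{proof}

\section{Appendix B: An example}

The following example serves only for the comparison with earlier work in
the introduction.

\begin{lem}\label{example}
Let $n\ge2$. There is a smooth $V$ satisfying \eqref{hypMRS} such that
$V-|x|^2$ is bounded, while $e^{-A|x|^2}|\nabla V|$ is unbounded for
every $A>0$.
\end{lem}

For this potential, the weights \eqref{wG} and \eqref{wCW} are
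$O(e^{|x|^2})$ at infinity. So is any $\omega$ satisfying \eqref{wW} with
$\rho(t)=e^{-\delta t}t^{-n-\alpha}$, as one sees by taking $y=0$. None of
them dominates $|\nabla V|^\alpha$.

\begin{proof}[Proof of Lemma \ref{example}]
For $0<s<1/2$, let $u_s(x)=(|x|^2+s^2)^{1/4}$. For $|x|\le1/2$, a direct
computation gives
\[
\Delta u_s\ge\Big(\frac n2-\frac34\Big)(|x|^2+s^2)^{-3/4}
\ge\frac{|x|}2\,(|x|^2+s^2)^{-3/4}=|\nabla u_s|.
\]
On $1/2\le|x|\le1$, the functions $u_s$ are bounded in $C^2$ uniformly in
$s$. Take $\chi\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,1/2)$, set
$s_j=e^{-j^3}$, and define
\[
H(x)=\sum_{j\ge1}(\chi u_{s_j})(x-3je_1),\qquad V(x)=|x|^2-H(x).
\]
The terms of the sum have disjoint supports, so $H$ is smooth and
bounded, and $\Delta H\ge|\nabla H|-C$. Since $t^2/4\ge t-1$,
\[
\tfrac14|\nabla V|^2-\Delta V\ge|\nabla V|+|\nabla H|-C'\ge2|x|-C',
\]
which gives \eqref{hypMRS} with $\varepsilon=1/2$. At the point
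$x=(3j+s_j)e_1$, we have $|\nabla V(x)|\ge2^{-7/4}e^{j^3/2}-6j-1$, and
the lemma follows.
\end{proof}

\end{document}
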